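\documentclass[10pt]{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,margin=1in]{geometry}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Cay}{\operatorname{Cay}^{+}}
\newcommand{\smin}{\sigma_{\min}}

\title[Hamiltonian cycles with few sums]
{Ordering an abelian group of rank $r$ with $r+1$ consecutive sums}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Arrange the elements of a finite abelian group in a cycle and add each element to the next. Lev determined the least possible number of distinct sums for cyclic groups and for groups of even order, and showed that it lies between $r+1$ and $2r+1$ for groups of odd order and rank $r$. We prove that it equals $r+1$ for every noncyclic group of odd order except $\Z_3\oplus\Z_3$, where it equals $4$. This confirms a prediction of Lev and determines the minimum for all finite abelian groups.
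\end{abstract}

\maketitle

\section{Introduction}

Many questions in combinatorial group theory ask for an ordering of a group
in which the sums or differences of consecutive elements are constrained.
The classical ones, such as the existence of harmonious
orderings~\cite{BGHJ}, require these values to be distinct. At the other
extreme one may ask for as few values as possible. This leads to a
Hamiltonicity problem in a sparse graph defined by the group.

Let $G$ be a finite abelian group with at least three elements. Write
$\smin(G)$ for the least number of distinct sums $g_i+g_{i+1}$ in a cyclic
ordering $g_1,\ldots,g_{|G|}$ of $G$. For $S\subseteq G$, the
\emph{addition Cayley graph} $\Cay(G,S)$ has vertex set $G$, and distinct
vertices $u$ and $v$ are adjacent when $u+v\in S$. Thus $\smin(G)$ is the
least size of a set $S$ for which $\Cay(G,S)$ is Hamiltonian. The
\emph{rank} of $G$ is the least size of a generating set.

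Lev~\cite{Lev} introduced this parameter and its analogue for differences.
He proved that the least number of differences always equals the rank $r$.
For sums, he determined $\smin(G)$ when $|G|$ is even, and proved that
$\smin(G)=3$ when $G$ is cyclic of odd order. For the remaining groups,
which are the noncyclic groups of odd order, he obtained
\begin{equation}\label{eq:lev}
 r+1\leq\smin(G)\leq2r+1.
\end{equation}
His computations suggested that $\smin(G)=3$ when $r=2$ and $|G|\neq9$.
He speculated that the lower bound in~\eqref{eq:lev} is the true value for
all of these groups, up to a small set of exceptions.

The odd case differs from the corresponding problem for ordinary Cayley
graphs. Every connected Cayley graph on $G$ is Hamiltonian, see~\cite{CQ}.
When $|G|$ is odd, however, $\Cay(G,S)$ is usually not even regular, since
the vertices $s/2$ with $s\in S$ have degree $|S|-1$. Connectivity is then
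not sufficient. For example, $\Cay(\Z_n,\{0,1,3\})$ is $2$-connected but not
Hamiltonian when $n\geq7$ and $n\equiv3\pmod4$~\cite{Lev}. The earlier work
of Cheyne, Gupta, and Wheeler~\cite{CGW} assumes that $S$ contains no
element of the form $2g$, so it does not apply to groups of odd order.

We show that Lev's prediction is correct and that there is exactly one
exception.

\begin{theorem}\label{thm:main}
Let $G$ be a noncyclic abelian group of odd order and rank $r$. Then
$\smin(G)=r+1$, unless $G\cong\Z_3\oplus\Z_3$, in which case $\smin(G)=4$.
\end{theorem}

Together with Lev's results, this gives the value for every group. If
$G\cong\Z_{m_1}\oplus\cdots\oplus\Z_{m_r}$ with $1<m_1\mid\cdots\mid m_r$ and
$|G|\geq3$, then
\[
 \smin(G)=
 \begin{cases}
  r,& m_1=2,\\
  r+2,& G\text{ is cyclic of odd order or }G\cong\Z_3\oplus\Z_3,\\
  r+1,&\text{otherwise}.
 \end{cases}
\]
The upper bound in Theorem~\ref{thm:main} comes from the following explicit
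statement, in which the orders of the summands need not divide one another.

\begin{theorem}\label{thm:basis}
Let $G=\langle e_1\rangle\oplus\cdots\oplus\langle e_r\rangle$, where
$r\geq2$ and every $e_i$ has odd order at least $3$. If $|G|\neq9$, then
$\Cay(G,\{0,e_1,\ldots,e_r\})$ is Hamiltonian.
\end{theorem}

For a large class of $p$-groups, the construction works with an arbitrary
set of sums for which the graph is connected.

\begin{theorem}\label{thm:pgroups}
Let $p$ be an odd prime and $G$ a nontrivial abelian $p$-group. Suppose that
the exponent of $G$ is less than $|G|^{1/2}$, or that $G\cong\Z_q\oplus\Z_q$
for some power $q$ of $p$. Then every connected graph $\Cay(G,S)$ is
Hamiltonian, except when $G\cong\Z_3\oplus\Z_3$ and $|S|=3$.
\end{theorem}

Other aspects of addition Cayley graphs are better understood. Their
connectivity was determined by Grynkiewicz, Lev, and Serra~\cite{GLS}.
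DeVos, Goddyn, Mohar, and \v S\'amal~\cite{DGMS} used them to describe the
cubic plane graphs whose faces are triangles and hexagons. If $S$ avoids a
subgroup of index $2$, then $\Cay(G,S)$ is isomorphic to a Cayley graph on
a generalized dihedral group. Connected graphs of this kind are Hamiltonian
by a recent theorem of Chen, Ou, Qin, Xia, and Yuan~\cite{COQXY}; the cubic
dihedral case is due to Alspach and Zhang~\cite{AZ}. We do not use these
results.

Our argument starts, as does Lev's proof of~\eqref{eq:lev}, from the zigzag
path $0,1,-1,2,-2,\ldots$ in a cyclic subgroup and from the pairing of each
other coset with its negative. Each pair of cosets spans a cycle, and we
arrange these cycles as the rings of a tube. We then extend the zigzag path
through the rings, in the manner of Goodey's treatment of cubic plane graphs
with triangular and hexagonal faces~\cite{Goodey}. The difficulty is to
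close the path at the far end without using a new sum. Usually this can be
done by steering its two ends. For $\Z_m\oplus\Z_m$ with $m\equiv3\pmod4$
the tube is too short for that, and we steer the four ends of two paths
instead. Finally, we show that each further cyclic summand costs only one
new sum.

\section{Proof of the main result}\label{sec:proof}

\subsection{Paths through a tube}\label{sec:tube}

Let $m=2\ell+1\geq3$, let $L\geq1$, and let $\tau\in\Z_m$. The \emph{tube}
$T(m,L,\tau)$ has vertices $y_{i,u}$ for $0\leq i\leq L$ and $x_{i,u}$ for
$1\leq i\leq L$, where $u\in\Z_m$. It has four kinds of edges.
\begin{itemize}
\item The \emph{cap} is the path
$y_{0,0},y_{0,1},y_{0,-1},y_{0,2},y_{0,-2},\ldots,y_{0,\ell},y_{0,-\ell}$.
\item For $1\leq i\leq L$, the $i$th \emph{ring} is the cycle
$y_{i,0},x_{i,0},y_{i,1},x_{i,1},\ldots,y_{i,m-1},x_{i,m-1}$.
\item The \emph{links} are the edges $y_{i-1,u}x_{i,u}$ for $1\leq i\leq L$
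and $u\in\Z_m$.
\item The \emph{closing edges} are the edges $y_{L,u}y_{L,v}$ with $u\neq v$
and $u+v=\tau$.
\end{itemize}

Call a tuple of integers $(p_1,\ldots,p_k)$ \emph{admissible} if
$p_1<\cdots<p_k<p_1+m$. A \emph{cover at level $i$} with these
\emph{positions} is a family of $k/2$ disjoint paths with ends
$y_{i,p_1},\ldots,y_{i,p_k}$, whose vertices are exactly those of the cap
and the first $i$ rings. We use only $k=2$ and $k=4$.

Suppose that we have a cover at level $i-1$ with positions
$(p_1,\ldots,p_k)$. Let $\varepsilon\in\{0,1\}^k$ be such that
$(p_1+\varepsilon_1,\ldots,p_k+\varepsilon_k)$ is admissible, and put
\[
 X_a=x_{i,p_a},\qquad Y_a=y_{i,p_a+\varepsilon_a},
\]
with the index $a$ taken modulo $k$. The \emph{step} $\varepsilon$ adds to
the cover the links $y_{i-1,p_a}X_a$ and all edges of the $i$th ring except
$X_1Y_1,\ldots,X_kY_k$.

The omitted edges are pairwise disjoint and occur on the ring in this cyclic
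order. Along the ring, the $a$th one is met as $Y_aX_a$ if $\varepsilon_a=0$,
and as $X_aY_a$ if $\varepsilon_a=1$. Hence the ring falls into $k$ arcs, and
the arc between the $a$th and the $(a+1)$st omitted edge has the following
ends:
\begin{equation}\label{eq:arcs}
\begin{array}{c|cccc}
(\varepsilon_a,\varepsilon_{a+1})&(0,0)&(1,1)&(0,1)&(1,0)\\ \hline
\text{ends}&X_a,\,Y_{a+1}&Y_a,\,X_{a+1}&X_a,\,X_{a+1}&Y_a,\,Y_{a+1}
\end{array}
\end{equation}
After the step, $Y_1,\ldots,Y_k$ have degree one, and all other vertices of
the cap and the first $i$ rings have degree two. So the result is a cover at
level $i$, provided that no cycle has been created.

\begin{lemma}\label{lem:two}
Suppose that $4j+1\equiv2\tau\pmod m$ for some integer $j$ with
$0\leq j\leq L$. Then $T(m,L,\tau)$ has a Hamiltonian cycle containing the
edge $y_{0,\ell}y_{0,-\ell}$. Such a $j$ exists whenever $L\geq m-1$.
\end{lemma}

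\begin{proof}
The cap is a cover at level $0$ with positions $(0,\ell+1)$.
By~\eqref{eq:arcs}, each of the steps $(0,0)$ and $(1,1)$ extends the path at
both ends and creates no cycle. Apply $j$ steps $(1,1)$ and $L-j$ steps
$(0,0)$. We obtain a Hamiltonian path with ends $y_{L,j}$ and
$y_{L,\ell+1+j}$. Since $2(2j+\ell+1)\equiv4j+1\equiv2\tau$ and $m$ is odd,
these ends are joined by a closing edge. The last assertion holds because
$4$ is invertible modulo $m$.
\end{proof}

\begin{lemma}\label{lem:four}
Suppose that $\ell\geq3$, $L\geq\ell$ and $L\equiv\ell\pmod2$. Then
$T(m,L,0)$ has a Hamiltonian cycle containing the edge
$y_{0,\ell}y_{0,-\ell}$.
\end{lemma}

\begin{proof}
Number the four ends of a cover $1,2,3,4$ in the order of their positions.
Say that the cover has \emph{type A} if its paths join $1$ to $2$ and $3$ to
$4$, and \emph{type B} if they join $2$ to $3$ and $4$ to $1$. We use four
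steps. The table lists the ends of their arcs, read from~\eqref{eq:arcs},
and their effect on the type.
\[
\begin{array}{c|c|c}
\text{step}&\text{ends of the arcs}&\text{effect}\\ \hline
(0,0,0,0)&X_1Y_2,\ X_2Y_3,\ X_3Y_4,\ X_4Y_1&
 \mathrm A\to\mathrm B,\ \ \mathrm B\to\mathrm A\\
(0,1,1,0)&X_1X_2,\ Y_2X_3,\ Y_3Y_4,\ X_4Y_1&\mathrm B\to\mathrm A\\
(1,0,0,0)&Y_1Y_2,\ X_2Y_3,\ X_3Y_4,\ X_4X_1&\mathrm A\to\mathrm A\\
(0,0,1,0)&X_1Y_2,\ X_2X_3,\ Y_3Y_4,\ X_4Y_1&\mathrm A\to\mathrm A
\end{array}
\]
In the first row, end $a$ is extended to end $a+1$, which exchanges the two
types. In each of the other rows, one arc becomes a path of the new cover by
itself. The other three arcs and the two old paths form a single path, which
meets the named vertices in the orders
\[
 Y_2,X_3,X_2,X_1,X_4,Y_1;\qquad
 Y_3,X_2,X_1,X_4,X_3,Y_4;\qquad
 Y_2,X_1,X_2,X_3,X_4,Y_1,
\]
respectively. Thus no cycle is created, and the effects are as stated.

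Delete the edge $y_{0,1}y_{0,-1}$ from the cap. This leaves a cover of type A
at level $0$ with positions $(0,1,\ell+1,2\ell)$. Apply the following steps
in order.
\[
\begin{array}{c|c|c|c}
\text{step}&\text{number of times}&\text{resulting positions}&\text{resulting type}\\ \hline
(0,0,0,0)&1&(0,1,\ell+1,2\ell)&\mathrm B\\
(0,1,1,0)&1&(0,2,\ell+2,2\ell)&\mathrm A\\
(1,0,0,0)&1&(1,2,\ell+2,2\ell)&\mathrm A\\
(0,0,1,0)&\ell-3&(1,2,2\ell-1,2\ell)&\mathrm A\\
(0,0,0,0)&L-\ell&(1,2,2\ell-1,2\ell)&\mathrm A
\end{array}
\]
All positions that occur are admissible because $\ell\geq3$, and the last
type is A because $L-\ell$ is even. There are $L$ steps in total. We have
therefore covered the tube by a path from $y_{L,1}$ to $y_{L,2}$ and a
disjoint path from $y_{L,-2}$ to $y_{L,-1}$. The closing edges
$y_{L,2}y_{L,-2}$ and $y_{L,-1}y_{L,1}$ join them into one cycle. The edge
$y_{0,\ell}y_{0,-\ell}$ was never deleted.
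\end{proof}

\subsection{Tubes in addition Cayley graphs}\label{sec:embedding}

From now on, all groups are abelian and have odd order. The \emph{sum} of an
edge $uv$ is $u+v$.

\begin{lemma}\label{lem:embedding}
Let $0,e\in S\subseteq G$, where $K=\langle e\rangle$ has order $m\geq3$ and
index $2L+1\geq3$. Let $s_1,\ldots,s_{L+1}\in S$, and put
$b_i=s_1+\cdots+s_i$. Suppose that $0,\pm b_1,\ldots,\pm b_L$ represent all
cosets of $K$, and that
\[
 2b_L+s_{L+1}=\tau e
\]
for some $\tau\in\Z_m$. Then $\Cay(G,S)$ contains a spanning copy of
$T(m,L,\tau)$ in which the edge $y_{0,\ell}y_{0,-\ell}$ has sum $0$.
\end{lemma}

\begin{proof}
Put $b_0=0$, and let $y_{i,u}=ue-b_i$ and $x_{i,u}=b_i-ue$. By the assumption
on the cosets, this lists each element of $G$ exactly once. The edges of the
cap have sums $e$ and $0$ alternately, the last being $0$. The ring edges and
the links satisfy
\[
 x_{i,u}+y_{i,u}=0,\qquad x_{i,u}+y_{i,u+1}=e,\qquad y_{i-1,u}+x_{i,u}=s_i.
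\]
Finally, if $u+v=\tau$, then $y_{L,u}+y_{L,v}=\tau e-2b_L=s_{L+1}$.
\end{proof}

We first apply this to sums of two cyclic groups.

\begin{lemma}\label{lem:ranktwo}
Let $G=\langle e_1\rangle\oplus\langle e_2\rangle$, where $e_1$ and $e_2$
have odd orders $m,t\geq3$ and $(m,t)\neq(3,3)$. Then
$\Cay(G,\{0,e_1,e_2\})$ has a Hamiltonian cycle containing an edge of
sum~$0$.
\end{lemma}

\begin{proof}
Apply Lemma~\ref{lem:embedding} with $e=e_1$, $L=(t-1)/2$ and $s_i=e_2$ for
all $i$. Since $2b_L+s_{L+1}=te_2=0$, the graph contains a spanning copy of
$T(m,(t-1)/2,0)$. By symmetry it also contains one of $T(t,(m-1)/2,0)$. It
suffices to apply Lemma~\ref{lem:two} or Lemma~\ref{lem:four} to one of these
tubes. We may assume that $m\leq t$.

If $m\equiv1\pmod4$, apply Lemma~\ref{lem:two} to the first tube with
$j=(m-1)/4$. If $m\equiv3\pmod4$ and $t\geq(3m+1)/2$, do the same with
$j=(3m-1)/4$. In both cases $m$ divides $4j+1$ and $j\leq(t-1)/2$.

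There remains the case $m\equiv3\pmod4$ and $t<(3m+1)/2$. Here $m\geq7$,
because $(m,t)\neq(3,3)$. If $t\equiv3\pmod4$, then Lemma~\ref{lem:four}
applies to the first tube. If $t\equiv1\pmod4$, apply Lemma~\ref{lem:two} to
the second tube with $j=(t-1)/4$. This is allowed since $t\leq2m-1$, so that
$j\leq(m-1)/2$.
\end{proof}

For $p$-groups, the sequence required in Lemma~\ref{lem:embedding} can be
found in any generating set. Connected Cayley digraphs on $p$-groups are
known to be Hamiltonian~\cite{Witte}. We need a directed Hamiltonian cycle
whose sequence of steps is a palindrome, and we obtain one from a symmetric
form of the usual induction.

\begin{lemma}\label{lem:palindrome}
Let $p$ be an odd prime, let $B$ be an abelian $p$-group of order $N$, and
let $U$ be a nonempty generating subset of $B$. There are
$u_1,\ldots,u_N\in U$ such that $u_i=u_{N+1-i}$ for all $i$, the sum
$u_1+\cdots+u_N$ is $0$, and the partial sums $u_1+\cdots+u_i$ with
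$0\leq i<N$ are distinct.
\end{lemma}

\begin{proof}
We use induction on $N$, the case $N=1$ being trivial. Let $N>1$. We may
assume that $U$ is a minimal generating set, so that it maps bijectively to
a basis of the vector space $B/pB$. Hence some homomorphism $B\to\Z_p$ takes
the value $1$ on all of $U$. Let $H$ be its kernel, fix $w\in U$, and put
\[
 U'=\{(p-1)w+u:u\in U\}\subseteq H.
\]
The subgroup $\langle U'\rangle$ contains $pw$ and every $u-w$ with $u\in U$.
Its index in $B$ is therefore at most $p$, and so it equals $H$.

Take a sequence for $H$ and $U'$ given by induction, with partial sums
$0=h_0,h_1,\ldots,h_{N/p}=0$. Put $d=(p-1)/2$, and replace each term
$(p-1)w+u$ by the block
\[
 \underbrace{w,\ldots,w}_{d},\ u,\ \underbrace{w,\ldots,w}_{d}.
\]
The new sequence is a palindrome of length $N$ with sum $0$. Its partial
sums with index less than $N$ are
\[
 h_{k-1}+iw\quad(0\leq i\leq d)\qquad\text{and}\qquad
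 h_k-iw\quad(1\leq i\leq d),
\]
where $1\leq k\leq N/p$. As $k$ varies, both $h_{k-1}$ and $h_k$ run once
through $H$. The elements $iw$ with $|i|\leq d$ represent the cosets of $H$.
Thus every element of $B$ occurs exactly once.
\end{proof}

\begin{lemma}\label{lem:smallexp}
Let $p$ be an odd prime and $G$ an abelian $p$-group whose exponent is less
than $|G|^{1/2}$. If $S$ contains $0$ and generates $G$, then $\Cay(G,S)$ is
Hamiltonian.
\end{lemma}

\begin{proof}
Choose $e\in S\setminus\{0\}$, and let $K=\langle e\rangle$ have order $m$
and index $N=2L+1$. The assumption gives $N>m$. Both numbers are powers of
$p$, so $N\geq3m$ and $L\geq m-1$.

Apply Lemma~\ref{lem:palindrome} to $G/K$ and the image of $S$, and let
$c_i=u_1+\cdots+u_i$. Since the sequence is a palindrome with sum $0$, we
have $c_{N-i}=-c_i$. Hence $0,\pm c_1,\ldots,\pm c_L$ are all the elements of
$G/K$, and $2c_L+u_{L+1}=c_L+c_{L+1}=0$. Lift $u_1,\ldots,u_{L+1}$ to
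elements of $S$. By Lemma~\ref{lem:embedding}, the graph contains a spanning
copy of $T(m,L,\tau)$ for some $\tau$. This tube is Hamiltonian by
Lemma~\ref{lem:two}.
\end{proof}

\subsection{Adding a cyclic summand}\label{sec:summand}

Let $A=\langle e_1\rangle\oplus\cdots\oplus\langle e_k\rangle$, where
$k\geq1$ and all $e_i$ have odd order at least $3$, and put
$S_A=\{0,e_1,\ldots,e_k\}$. Let $R(A)$ be the bipartite graph with vertices
$x_w$ and $y_w$ for $w\in A$, and edges $x_wy_{w+s}$ for $w\in A$ and
$s\in S_A$. Translating all subscripts by an element of $A$ is an
automorphism of $R(A)$. This graph now takes the place of a ring.

\begin{lemma}\label{lem:layer}
For any distinct $u,v\in A$, the vertices of $R(A)$ can be partitioned into a
path from $x_u$ to $y_v$ and a path from $x_v$ to $y_u$, in such a way that
one of them contains an edge of the form $x_wy_w$.
\end{lemma}

\begin{proof}
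We first show, by induction on $k$, that $R(A)$ has an oriented Hamiltonian
cycle containing the arcs $y_w\to x_w$ for all $w$ in a set $Z\subseteq A$
with
\begin{equation}\label{eq:Z}
 |Z|\geq\frac{|A|+3}{2}.
\end{equation}
For $k=1$, take the cycle $y_0,x_0,y_{e_1},x_{e_1},y_{2e_1},\ldots$ and
$Z=A$.

Suppose that we have such a cycle for $A$, and consider
$A\oplus\langle e\rangle$, where $e$ has order $t\geq3$. Choose $z\in Z$ and
delete the arc $y_z\to x_z$. This leaves a directed path from $x_z$ to $y_z$.
Its translates by the multiples of $e$ partition the vertices of
$R(A\oplus\langle e\rangle)$. The arcs $y_{z+ie}\to x_{z+(i-1)e}$, for
$i\in\Z_t$, join them into one oriented Hamiltonian cycle. We may take
$(Z\setminus\{z\})+\langle e\rangle$ as the new set, since
\[
 t(|Z|-1)\geq\frac{t(|A|+1)}{2}\geq\frac{t|A|+3}{2}.
\]
This completes the induction.

By~\eqref{eq:Z}, the sets $Z-u$ and $Z-v$ have a common element $g$. After
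translating the cycle by $-g$, we may assume that $u,v\in Z$. Deleting the
arcs $y_u\to x_u$ and $y_v\to x_v$ leaves the two required paths. As
$|Z|\geq3$, another arc $y_w\to x_w$ remains.
\end{proof}

\begin{lemma}\label{lem:extension}
Let $G=A\oplus\langle e\rangle$, where $e$ has odd order $2L+1\geq3$. If
$\Cay(A,S_A)$ has a Hamiltonian cycle containing an edge of sum $0$, then so
does $\Cay(G,S_A\cup\{e\})$.
\end{lemma}

\begin{proof}
For $w\in A$, put $y_{i,w}=w-ie$ for $0\leq i\leq L$ and $x_{i,w}=ie-w$ for
$1\leq i\leq L$. This lists each element of $G$ exactly once. We have
\[
 x_{i,w}+y_{i,w+s}=s\quad(s\in S_A),\qquad y_{i-1,w}+x_{i,w}=e.
\]
In particular, for each $i\geq1$ the cosets $A+ie$ and $A-ie$ span a copy of
$R(A)$.

Delete an edge $uv$ of sum $0$ from the given cycle. We obtain a path with
vertex set $A$ and ends $y_{0,u}$ and $y_{0,v}$. For $i=1,\ldots,L$ in turn,
add the edges $y_{i-1,u}x_{i,u}$ and $y_{i-1,v}x_{i,v}$, and the two paths
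given by Lemma~\ref{lem:layer} in the $i$th copy of $R(A)$. The result is a
Hamiltonian path with ends $y_{L,u}$ and $y_{L,v}$. Their sum is
$u+v-2Le=e$, so the path closes to a cycle. This cycle contains an edge
$x_{1,w}y_{1,w}$, whose sum is $0$.
\end{proof}

\subsection{Completion of the proof}\label{sec:completion}

We record two elementary facts. If $\varphi$ is an automorphism of $G$ and
$g\in G$, then $x\mapsto\varphi(x)+g$ is an isomorphism from $\Cay(G,S)$ to
$\Cay(G,\varphi(S)+2g)$. Since $|G|$ is odd, we may therefore replace $S$ by
any affine image, and in particular assume that $0\in S$. Also, the component
of $0$ in $\Cay(G,S)$ lies in $\langle S\rangle$. So if the graph is
connected, then $S$ generates $G$.

\begin{lemma}\label{lem:nine}
Let $G=\Z_3\oplus\Z_3$. Then $\Cay(G,S)$ is Hamiltonian if and only if
$|S|\geq4$.
\end{lemma}

\begin{proof}
Write $ab$ for the element $(a,b)$. If $|S|\leq3$ and the graph is connected,
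we may assume that $S=\{00,10,01\}$. The vertices $00$, $20$ and $02$ then
have degree two. The six edges at these vertices form the cycle
$00,10,20,11,02,01$, so there is no Hamiltonian cycle.

For the converse, we may assume that $|S|=4$. If $S$ contains a line of the
affine plane $G$, we may assume that $S=\{00,10,20,01\}$. Then
\[
 00,\ 10,\ 20,\ 11,\ 02,\ 21,\ 22,\ 12,\ 01
\]
is a Hamiltonian cycle. Otherwise, move three points of $S$ to $00$, $10$ and
$01$. The fourth is $11$, $12$ or $21$, and in each case $S$ is a
parallelogram. We may thus assume that $S=\{00,10,01,11\}$, and then
\[
 00,\ 10,\ 20,\ 21,\ 22,\ 12,\ 01,\ 02,\ 11
\]
is a Hamiltonian cycle.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:basis}]
If every $e_i$ has order $3$, then $r\geq3$ and Lemma~\ref{lem:smallexp}
applies. Otherwise, renumber the summands so that $e_1$ has order greater
than $3$. Lemma~\ref{lem:ranktwo} gives a Hamiltonian cycle with an edge of
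sum $0$ for $\langle e_1\rangle\oplus\langle e_2\rangle$. Add the remaining
summands one at a time using Lemma~\ref{lem:extension}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $G\cong\Z_3\oplus\Z_3$, the result is Lemma~\ref{lem:nine}. Any other
noncyclic group of odd order and rank $r$ is a direct sum of $r\geq2$
nontrivial cyclic groups and has order different from $9$. Hence
$\smin(G)\leq r+1$ by Theorem~\ref{thm:basis}. The reverse inequality is
Lev's lower bound in~\eqref{eq:lev}. It follows from the two facts above: if
$\Cay(G,S)$ is Hamiltonian and $0\in S$, then $S\setminus\{0\}$ generates
$G$, and so $|S|\geq r+1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:pgroups}]
We may assume that $S$ contains $0$ and generates $G$. If the exponent is
less than $|G|^{1/2}$, apply Lemma~\ref{lem:smallexp}. Suppose that
$G\cong\Z_q\oplus\Z_q$, and choose $e_1,e_2\in S$ whose images form a basis
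of $G/pG$. These two elements generate $G$ and have order at most $q$. Hence
both have order $q$ and $G=\langle e_1\rangle\oplus\langle e_2\rangle$. If
$q>3$, apply Theorem~\ref{thm:basis}. If $q=3$, apply Lemma~\ref{lem:nine}.
\end{proof}

\begin{remark}\label{rem:three}
The tube also gives a criterion for three sums in an arbitrary group $G$ of
odd order. Suppose that $S=\{a,b,c\}$, that $\Cay(G,S)$ is connected, and
that $b-a$ has order $m\geq3$. If $|G|\geq m(2m-1)$, then $\Cay(G,S)$ is
Hamiltonian. Indeed, after a translation we have $a=0$, and then $c$
generates $G/\langle b\rangle$, which has order $2L+1$ with $L\geq m-1$.
Apply Lemma~\ref{lem:embedding} with $e=b$ and $s_i=c$ for all $i$, followed
by Lemma~\ref{lem:two}. Lev's examples with $S=\{0,1,3\}$ show that some
hypothesis beyond connectivity is needed here. We do not classify the
Hamiltonian addition Cayley graphs in general. In particular, the method
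gives nothing for groups of prime order, which have no proper nontrivial
subgroup from which to build a tube.
\end{remark}

\end{document}
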